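\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\Pos}{\mathrm{Pos}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\RR}{\mathbb{R}}
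\newcommand{\SQ}{\mathbb{S}\mathrm{q}}
\newcommand{\RLP}{\mathbb{R}\mathrm{LP}}
\newcommand{\LLP}{\mathbb{L}\mathrm{LP}}
\newcommand{\LENS}{\mathbb{L}\mathrm{ens}}
\newcommand{\TW}{\mathbb{T}\mathrm{wCoref}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\Fib}{Fib}
\newcommand{\pr}{\mathrm{pr}}

\title{Twisted coreflections and delta lenses\\ over a finitely complete base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Clarke proved that twisted coreflections and delta lenses form an algebraic weak factorisation system on $\Cat$, generated by a small double category. We determine the finitely complete categories $\E$ for which the internal versions of these two classes form such a system on $\Cat(\E)$. It suffices that joins with regular subobjects exist in $\E$ and are stable under pullback, and for extensive $\E$ this is also necessary. The theorem therefore holds over every topos, pretopos and quasitopos. Over an extensive base, the delta lenses are generated by a small double category if and only if $\E$ has a small dense subcategory. Over posets and topological spaces, we exhibit a functor which lifts coherently against all delta lenses but is not a pushout of the kind that describes the left class in $\Cat$.
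\end{abstract}

\section*{Introduction}

A delta lens \cite{DXC} is a functor together with a functorial choice of lifts. Its axioms are equations, so they make sense for categories internal to any category $\E$ with pullbacks. Clarke developed this internal theory in \cite{ClarkeInternal,ClarkeSplit}.

For $\E=\Set$ much more is known. In \cite{ClarkeAWFS}, Clarke exhibited delta lenses as the right class of an algebraic weak factorisation system (\textsc{awfs}) in the sense of \cite{GT,Garner}. The main theorem of \cite{ClarkeTwisted} identifies the left class as the \emph{twisted coreflections}, and shows that the \textsc{awfs} is cofibrantly generated by a small double category. The construction in \cite{ClarkeAWFS} applies to any category with pushouts, an orthogonal factorisation system, and a pushout-preserving idempotent comonad. In that generality, however, the left maps are known only as coalgebras for a comonad. Moreover, $\Cat(\E)$ need not have pushouts, even when $\E$ is a topos.

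In this paper we find the range of bases over which the main theorem of \cite{ClarkeTwisted} holds.

\subsection*{Internal twisted coreflections}

Let $(f\dashv q,\varepsilon)\colon A\to B$ be a split coreflection. Call an arrow $u\colon x\to y$ of $B$ a \emph{fibre arrow} if $qu$ is an identity. Call $r\colon x\to fqx$ a \emph{twist} of $u$ if
\[
r\circ\varepsilon_x=1\qquad\text{and}\qquad u=\varepsilon_y\circ fqu\circ r .
\]
Clarke's definition asks that every arrow which is not a fibre arrow has exactly one twist. Both the definition and the construction of pushouts on which the theory rests use the complement of the identities in $A$, and an internal category seldom has such a complement.

The definition can be stated without it. Let $X_1$ be the object of fibre arrows, $T$ the object of arrows equipped with a twist, and $S$ the object of fibre arrows equipped with a twist. We call the split coreflection \emph{twisted} if the square
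\[
\begin{tikzcd}
S \arrow[r,hook]\arrow[d] & T\arrow[d]\\
X_1\arrow[r,hook] & B_1
\end{tikzcd}
\]
is a pullback-stable pushout in $\E$. For $\E=\Set$ this is Clarke's condition.

\subsection*{Stable joins}

The square above presents $B_1$ as the \emph{join} of $X_1$ and $T$, that is, as the pushout of their pullback. We say that $\E$ has \emph{stable joins} if the join of a regular subobject $U\rightarrowtail V$ with any morphism into $V$ exists and is stable under pullback.

Our main result (Theorem~\ref{thm:main}) gives a necessary and sufficient condition on a finitely complete $\E$ for twisted coreflections and delta lenses to form an \textsc{awfs} on $\Cat(\E)$. The condition follows from stable joins, and it is equivalent to stable joins when $\E$ is extensive. No infinite colimits and no natural numbers object are required. Under the same condition, the description of twisted coreflections by pushouts of categories also survives (Theorem~\ref{thm:pushout}).

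One might hope to dispense with exactness by taking those pushouts of categories as the definition of the left class. This is not possible. Over posets and over topological spaces there is a left map, whose codomain has three objects, which is not such a pushout (Theorem~\ref{thm:counter}).

\subsection*{Cofibrant generation}

The second half of Clarke's theorem depends on size, and not on stable joins. For extensive $\E$, we prove that the delta lenses are generated by a small double category if and only if $\E$ has a small dense subcategory (Theorem~\ref{thm:generation}). Over compact Hausdorff spaces, for instance, the \textsc{awfs} exists but has no small double category of generators. We also show that an ordinary category of generators never suffices over a non-trivial extensive base (Proposition~\ref{prop:nocategory}).

\subsection*{Relation to earlier work}

The factorisation that we use is that of \cite{ClarkeAWFS}, and the composition rules in Construction~\ref{con:glue} adapt those of \cite[Section~3.3]{ClarkeTwisted}. As in \cite{ClarkeTwisted}, we work with Bourke's formulation of an \textsc{awfs} \cite{Bourke}, whose treatment of split fibrations is also the model for our use of comma categories in Section~\ref{sec:axiomlifting}. Joining with a proposition is the closed modality of topos theory and type theory \cite{Rijke,RSS}, and stable pushouts along regular monomorphisms were studied by Garner and Lack \cite{GL}. The only result of \cite{ClarkeTwisted} on which our proofs depend is the generation theorem for $\Set$, recalled in Section~\ref{sec:generation}.

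\subsection*{Outline}

Section~\ref{sec:background} contains background on lifting operations and stable pushouts. Section~\ref{sec:lenses} treats internal delta lenses and their generation, and Section~\ref{sec:twisted} treats internal twisted coreflections. We prove the main theorem in Section~\ref{sec:awfs} and give the counterexample in Section~\ref{sec:counter}. Section~\ref{sec:future} states two remaining questions.

\subsection*{Notation}

Throughout, $\E$ is a locally small category with finite limits. Extensivity refers to finite coproducts \cite{CLW}. A category $A$ in $\E$ has an object of objects $A_0$ and an object of arrows $A_1$. We regard objects of $\E$ as discrete categories, and write $\iota_A\colon A_0\to A$ for the inclusion. By objects and arrows of $A$ we mean generalised elements; those at stage $G\in\E$ form an ordinary category $A(G)$. All formulas in generalised elements are natural in the stage, and so define morphisms of $\E$. We write $(h,k)\colon f\to g$ for a commutative square $gh=kf$.

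\section{Lifting operations and stable pushouts}\label{sec:background}

In this section, we fix the definition of an \textsc{awfs} and introduce the exactness condition on the base.

\subsection{Algebraic weak factorisation systems}

Let $\SQ(\C)$ be the double category of commutative squares in a category $\C$, and let $\LL\to\SQ(\C)\leftarrow\RR$ be double functors, which we suppress from the notation. A \emph{lifting operation} \cite{BG} chooses a diagonal filler $\varphi_{f,g}(h,k)$ for each square $(h,k)\colon f\to g$, where $f$ and $g$ are vertical morphisms of $\LL$ and $\RR$ respectively. It must satisfy the \emph{horizontal compatibilities}
\[
\varphi_{f,g}(h,k)\circ t=\varphi_{f',g}(hs,kt),\qquad
s'\circ\varphi_{f,g}(h,k)=\varphi_{f,g'}(s'h,t'k)
\]
for all cells $(s,t)\colon f'\to f$ and $(s',t')\colon g\to g'$, and the \emph{vertical compatibilities}
\[
\varphi_{f'f,g}(h,k)=\varphi_{f',g}\bigl(\varphi_{f,g}(h,kf'),k\bigr),\qquad
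\varphi_{f,g'g}(h,k)=\varphi_{f,g}\bigl(h,\varphi_{f,g'}(gh,k)\bigr)
\]
for all vertical composites $f'f$ and $g'g$.

The vertical morphisms of the double category $\RLP(\LL)$ are the morphisms of $\C$ equipped with fillers against $\LL$ which satisfy the two compatibilities concerning $\LL$. Its cells are the squares that commute with the fillers, and its vertical composition is given by the last formula above. The double category $\LLP(\RR)$ is dual. A lifting operation induces double functors $\LL\to\LLP(\RR)$ and $\RR\to\RLP(\LL)$.

A double functor to $\SQ(\C)$ is \emph{concrete} if it is the identity on objects and horizontal morphisms and is faithful on cells. Bourke \cite{Bourke} proved that the following is equivalent to the usual definition by a comonad and a monad.

\begin{definition}
An \emph{algebraic weak factorisation system} on $\C$ is a lifting operation between concrete double categories $\LL$ and $\RR$ over $\SQ(\C)$ which satisfies two axioms.
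\begin{enumerate}[(1)]
\item \emph{Lifting.} Both $\LL\to\LLP(\RR)$ and $\RR\to\RLP(\LL)$ are invertible.
\item \emph{Factorisation.} Each morphism $f$ is a composite $Rf\circ Lf$ with $Lf$ in $\LL$ and $Rf$ in $\RR$, where $Lf$ is \emph{cofree} and $Rf$ is \emph{free}. This means that each square into $f$ from a vertical morphism of $\LL$ factors through $(1,Rf)\colon Lf\to f$ by a unique cell, and dually for $(Lf,1)\colon f\to Rf$.
\end{enumerate}
It is \emph{cofibrantly generated} by $\JJ\to\SQ(\C)$ if $\RR\cong\RLP(\JJ)$ over $\SQ(\C)$.
\end{definition}

\subsection{Stable pushouts and joins}

A pushout $W$ of a span $U\leftarrow S\to T$ in $\E$ is \emph{stable} if its pullback along every $N\to W$ is a pushout. Pullbacks of stable pushouts are again stable. A morphism out of such an $N$ can be defined by giving it on $N\times_WU$ and on $N\times_WT$, compatibly on $N\times_WS$. An equation between two morphisms out of $N$ can be checked on the same two pieces. We call this arguing \emph{by cases}. If $N$ has several morphisms to $W$, we apply the principle to each of them in turn.

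\begin{definition}
The category $\E$ has \emph{stable joins} if, for each regular monomorphism $U\to V$ and each morphism $N\to V$, the span $U\leftarrow U\times_VN\to N$ has a stable pushout.
\end{definition}

\begin{example}\label{ex:joins}
If $\E$ has stable pushouts along regular monomorphisms, then it has stable joins. This covers the rm-quasiadhesive categories of \cite{GL}, and in particular adhesive categories, toposes and quasitoposes.

It also covers pretoposes. There the pushout of $U\leftarrow S\rightarrowtail T$ is the quotient of $U+T$ by an equivalence relation, namely the union of the diagonal, the graph of $S\to U$, its converse, and $S\times_US$. Pullback functors between slices preserve this construction.
\end{example}

\begin{example}\label{ex:nojoins}
The extensive categories $\Pos$, $\Top$ and $\Cat$ do not have stable joins. Regard finite posets as spaces, through the specialisation order, or as categories. In each case $V=\{0<1<2\}$ is the join of the regular subobjects $\{0<1\}$ and $\{1<2\}$. The pullback of this pushout along $\{0<2\}\to V$ is not a pushout.
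\end{example}

\section{The double category of internal delta lenses}\label{sec:lenses}

In this section, we recall internal delta lenses from \cite{ClarkeInternal}, and decide when they are generated by a small double category.

\subsection{Delta lenses and chosen arrows}

\begin{definition}
A \emph{delta lens} is a functor $g\colon C\to D$ in $\Cat(\E)$ with a morphism $\psi\colon C_0\times_{D_0}D_1\to C_1$, sending an object $c$ and an arrow $u\colon gc\to d$ to an arrow $\psi(c,u)\colon c\to c'$, such that
\[
g\psi(c,u)=u,\qquad \psi(c,1)=1,\qquad \psi(c,vu)=\psi(c',v)\circ\psi(c,u).
\]
An arrow $w\colon c\to c'$ of $C$ is \emph{chosen} if $w=\psi(c,gw)$.
\end{definition}

The chosen arrows form a wide subcategory of $C$. The composite of $(g,\psi)$ and $(g',\psi')$ has the lifts $\psi(c,\psi'(gc,u))$. Thus $w$ is chosen for $g'g$ exactly when $w$ is chosen for $g$ and $gw$ is chosen for $g'$. A \emph{cell} of delta lenses is a square $(h,k)$ in which $h$ preserves chosen arrows. We obtain a concrete double category $\LENS(\E)$ over $\SQ(\Cat(\E))$.

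\begin{example}\label{ex:comma}
For a functor $f\colon A\to B$, the comma category $f/B$ has objects $(a,u\colon fa\to b)$, and arrows $(w,v)\colon(a,u)\to(a',u')$ with $vu=u'\circ fw$. The projection $\cod\colon f/B\to B$, which is Street's free split opfibration \cite{Street}, is a delta lens whose chosen arrows are those of the form $(1,v)$. Similarly, a product projection $M\times B\to B$ is a delta lens with chosen arrows $(1,v)$.
\end{example}

\subsection{Generating the internal delta lenses}\label{sec:generation}

Clarke \cite[Section~2.2]{ClarkeTwisted} constructs a small double category $\JJ_{\mathrm{lens}}$ over $\SQ(\Cat)$, whose objects are the ordinals $\mathbf 1$, $\mathbf 2$ and $\mathbf 3$, such that $\LENS(\Set)\cong\RLP(\JJ_{\mathrm{lens}})$ over $\SQ(\Cat)$. Recall that a full subcategory $\G\subseteq\E$ is \emph{dense} if each natural transformation $\E(-,U)|_\G\Rightarrow\E(-,V)|_\G$ is composition with a unique morphism $s\colon U\to V$. We denote composition with $s$ by $s_*$.

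\begin{theorem}\label{thm:generation}
Let $\E$ be extensive. There is a small double category $\JJ$ with $\LENS(\E)\cong\RLP(\JJ)$ over $\SQ(\Cat(\E))$ if and only if $\E$ has a small dense subcategory.
\end{theorem}

\begin{proof}
Suppose that $\G$ is small and dense, and regard it as a double category with only identity vertical morphisms. For a finite category $n$, finite coproducts of copies of $G$ form an internal category $n\cdot G$. Functors $n\cdot G\to C$ correspond naturally to functors $n\to C(G)$. Put $\JJ=\G\times\JJ_{\mathrm{lens}}$, and send $(G,n)$ to $n\cdot G$.

By Clarke's result, a lifting operation of $\JJ$ against $g\colon C\to D$ is a delta lens structure on each $C(G)\to D(G)$, natural in $G\in\G$. By density, this is induced by a unique morphism $C_0\times_{D_0}D_1\to C_1$. The lens axioms, the condition on cells and the formula for composites can all be checked at stages in $\G$. Hence $\RLP(\JJ)\cong\LENS(\E)$.

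Conversely, suppose that $\LENS(\E)\cong\RLP(\JJ)$ with $\JJ$ small, and write $\lambda$ for the resulting lifting operation. Let $\G$ be the full subcategory on the objects $B_0$ and $B_1$, where $B$ ranges over the images of the objects of $\JJ$. We show that $\G$ is dense.

Fix $V\in\E$. For $U\in\E$, let $D_U=\mathbf 2\cdot U$. Let $C_U$ have the same objects $U+U$, and object of arrows $U+U+(U\times V)$. The first two summands are the identities, and $(u,v)$ goes from the first copy of $u$ to the second. Let $g_U\colon C_U\to D_U$ forget $v$. By extensivity, delta lens structures on $g_U$ correspond to morphisms $s\colon U\to V$, the chosen arrows being the identities and the $(u,su)$. A morphism $y\colon U'\to U$ induces a square $g_{U'}\to g_U$, and
\begin{equation}\label{eq:testcell}
\text{this square is a cell }(g_{U'},s')\to(g_U,s)\text{ if and only if }s'=sy.
\end{equation}
We have $g_{U\times V}\cong g_U\times 1_V$. Let $\tilde g_U$ denote this functor with the lens structure given by the projection $U\times V\to V$.

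Now let $\alpha\colon\E(-,U)|_\G\Rightarrow\E(-,V)|_\G$ be natural, and let $B$ come from $\JJ$. A functor $k\colon B\to D_U$ determines a morphism $B_0\to U$ which coequalises $\dom,\cod\colon B_1\to B_0$. By naturality its image under $\alpha$ does too, and so is a functor $\alpha[k]\colon B\to V$. Naturality also gives $\alpha[k]\circ t=\alpha[kt]$ for any functor $t$ between categories coming from $\JJ$. For a vertical morphism $f$ of $\JJ$ and a square $(h,k)\colon f\to g_U$, define $\theta^\alpha_f(h,k)$ by
\[
\bigl\langle\theta^\alpha_f(h,k),\,\alpha[k]\bigr\rangle
=\lambda_{f,\tilde g_U}\bigl(\langle h,\alpha[kf]\rangle,\ \langle k,\alpha[k]\rangle\bigr).
\]
The second component of the right-hand side is indeed $\alpha[k]$, by the lower triangle of the filler. Since $\alpha[k]\circ t=\alpha[kt]$, the fillers $\theta^\alpha$ inherit the horizontal and vertical compatibilities in $\JJ$ from $\lambda$. They therefore come from a unique lens structure on $g_U$, that is, from a morphism $\Theta(\alpha)\colon U\to V$. We claim that
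\begin{equation}\label{eq:Theta}
\Theta(s_*)=s\qquad\text{and}\qquad\Theta(\alpha\circ y_*)=\Theta(\alpha)\circ y
\end{equation}
for all $s\colon U\to V$ and $y\colon U'\to U$.

By \eqref{eq:testcell}, the morphism $\langle1,s\rangle$ induces a cell $(g_U,s)\to\tilde g_U$. Horizontal compatibility then shows that $\theta^{s_*}$ is the lifting operation of $(g_U,s)$, which is the first equation. Likewise $y\times1$ induces a cell $\tilde g_{U'}\to\tilde g_U$, so the square induced by $y$ commutes with $\theta^{\alpha\circ y_*}$ and $\theta^\alpha$. That square is thus a cell of delta lenses, and \eqref{eq:testcell} gives the second equation.

Finally, if $G\in\G$ and $y\colon G\to U$, then $\alpha\circ y_*=\alpha(y)_*$ by naturality. By \eqref{eq:Theta}, we get $\alpha(y)=\Theta(\alpha)\circ y$. Hence $\Theta$ is inverse to $s\mapsto s_*$, and $\G$ is dense.
\end{proof}

The vertical composition of $\JJ$ cannot be dispensed with. We use closure under retracts as the obstruction, following Bourke and Garner \cite{BG}.

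\begin{proposition}\label{prop:nocategory}
Let $\E$ be extensive with $0\not\cong1$. There is no category $\mathcal J$ over $\Cat(\E)^{\mathbf 2}$, small or large, such that the functors admitting a delta lens structure are those admitting fillers against $\mathcal J$ that are natural in $\mathcal J$.
\end{proposition}

\begin{proof}
Natural fillers can be transported to a retract in $\Cat(\E)^{\mathbf 2}$. It is therefore enough to find a retract of a delta lens which has no lens structure. Finite coproducts of $1$ define a finite-limit-preserving functor from finite sets to $\E$, so we may regard finite categories as internal ones.

Let $g\colon\mathbb Z/4\to\mathbb Z/2$ be the quotient map of one-object categories, and let $\sigma$ be a set-theoretic section with $\sigma0=0$. Sending an arrow $(w,v)\colon u\to u'$ of the comma category of $g$ to $\sigma u'+w-\sigma u$ exhibits $g$ as a retract of the delta lens $\cod$ of Example~\ref{ex:comma}. A lens structure on $g$ would give a global element $t$ of the summand $\{1,3\}$ with $t+t=0$. But $t+t=2$ on this summand, so disjointness of coproducts would force $0\cong1$.
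\end{proof}

\section{The double category of internal twisted coreflections}\label{sec:twisted}

In this section, we define twisted coreflections over $\E$ and construct them by gluing. We isolate the condition on $\E$ which makes gluing possible, and show that under this condition twisted coreflections compose.

\subsection{Split coreflections and rooted categories}

A \emph{split coreflection} $(f\dashv q,\varepsilon)\colon A\to B$ consists of functors $f\colon A\to B$ and $q\colon B\to A$ and a natural transformation $\varepsilon\colon fq\Rightarrow1$, with $qf=1$, $q\varepsilon=1$ and $\varepsilon f=1$. We often denote it by $f$ alone. Its composite with $(f'\dashv q',\varepsilon')\colon B\to B'$ has right adjoint $qq'$ and counit $\varepsilon'_x\circ f'\varepsilon_{q'x}$. A \emph{cell} between split coreflections is a square $(h,k)\colon f\to f'$ with $q'k=hq$ and $k\varepsilon=\varepsilon'k$.

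An arrow $v$ of $B$ is a \emph{fibre arrow} if $qv$ is an identity. These arrows form the wide subcategory $\Fib(f)=A_0\times_AB$, with inclusion $\pi\colon\Fib(f)\to B$.

\begin{lemma}\label{lem:fibre}
\begin{enumerate}[(a)]
\item An arrow $v\colon x\to y$ is a fibre arrow if and only if $qx=qy$ and $v\varepsilon_x=\varepsilon_y$. In particular, $r\colon x\to fqx$ is a fibre arrow if and only if $r\varepsilon_x=1$.
\item A square $(h,k)\colon f\to f'$ between split coreflections is a cell if and only if $k$ preserves fibre arrows.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), use naturality of $\varepsilon$ in one direction, and apply $q$ in the other.

For (b), a cell clearly preserves fibre arrows. Conversely, if $k$ preserves them, then $k\varepsilon_x\colon f'hqx\to kx$ is a fibre arrow. By (a), $q'kx=hqx$ and $k\varepsilon_x=\varepsilon'_{kx}$. Applying $q'k$ to $u\varepsilon_x=\varepsilon_y\circ fqu$ now gives $q'ku=hqu$ for every arrow $u$.
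\end{proof}

A \emph{rooted category} over $I\in\E$ is a split coreflection $(e\dashv q,\varepsilon)\colon I\to X$ with discrete domain. It is an $I$-indexed family of categories with chosen initial objects $ei$, the \emph{roots}. All of its arrows are fibre arrows. Each split coreflection $f\colon A\to B$ restricts to a rooted category $A_0\to\Fib(f)$, and $(\iota_A,\pi)$ is a cell from this to $f$.

For any functor $f\colon A\to B$, the functor $i_f\colon A\to f/B$ with $i_fa=(a,1)$ is a split coreflection. Its right adjoint is $\dom$, and its counit is $(1,u)\colon(a,1)\to(a,u)$. We write
\[
Y_f=\Fib(i_f).
\]
This category has objects $(a,u\colon fa\to b)$ and arrows $v\colon(a,u)\to(a,vu)$. These are exactly the chosen arrows of $\cod\colon f/B\to B$.

\begin{lemma}\label{lem:Y}
Let $(e\dashv q,\varepsilon)\colon I\to X$ be a rooted category, $f\colon A\to B$ a functor, and $(h,k)\colon e\to f$ a square. There is a unique cell $(h_0,\bar k)$ from $e$ to $A_0\to Y_f$ with $\cod\circ\bar k=k$. It is given by $\bar kx=(hqx,k\varepsilon_x)$ and $\bar kv=kv$.
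\end{lemma}

\begin{proof}
The formulas define a cell by Lemma~\ref{lem:fibre}. Any such cell sends $\varepsilon_x$ to a counit $(hqx,1)\to(hqx,u)$, and applying $\cod$ shows that $u=k\varepsilon_x$.
\end{proof}

\subsection{Twisted coreflections}

Let $A$ be a category and $(e\dashv q,\varepsilon)\colon A_0\to X$ a rooted category. Let $T$ be the object of triples $(r,w,y)$, where $r\colon x\to eqx$ is an arrow of $X$, $y$ is an object of $X$, and $w\colon qx\to qy$ is an arrow of $A$. Let $S\subseteq T$ be the regular subobject on which $w$ is an identity. The \emph{gluing span} of $(A,X)$ is
\begin{equation}\label{eq:span}
X_1\longleftarrow S\lhook\joinrel\longrightarrow T,
\end{equation}
where the left leg sends $(r,1,y)$ to $\varepsilon_yr$. It is a span over the object
\[
\Omega(A,X)=X_0\times_{A_0}A_1\times_{A_0}X_0,
\]
by sending $u\colon x\to y$ to $(x,1,y)$ and $(r,w,y)$ to $(x,w,y)$. If it has a stable pushout, then so does its pullback along any morphism into $\Omega(A,X)$.

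\begin{definition}\label{def:twisted}
A split coreflection $(f\dashv q,\varepsilon)\colon A\to B$, with $X=\Fib(f)$, is a \emph{twisted coreflection} if the square
\begin{equation}\label{eq:twisted}
\begin{tikzcd}
S \arrow[r,hook]\arrow[d] & T\arrow[d,"m"]\\
X_1\arrow[r,hook] & B_1
\end{tikzcd}
\qquad\qquad m(r,w,y)=\varepsilon_y\circ fw\circ r
\end{equation}
is a stable pushout in $\E$.
\end{definition}

Since $qm(r,w,y)=w$, this square is always a pullback. By Lemma~\ref{lem:fibre}(a), the fibre of $m$ over $u$ consists of the twists of $u$, as defined in the introduction.

\begin{example}
In $\Set$, the square \eqref{eq:twisted} is a pushout if and only if $m$ is bijective over the complement of $X_1$. This is the definition in \cite{ClarkeTwisted}. In a pretopos, the description of pushouts in Example~\ref{ex:joins} shows that $f$ is twisted if and only if the following hold in the internal logic.
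\begin{enumerate}[(1)]
\item Every arrow of $B$ is a fibre arrow or has a twist.
\item If $r$ and $r'$ are twists of $u$, then $u$ is a fibre arrow or $r=r'$.
\end{enumerate}
\end{example}

\begin{example}\label{ex:trivial}
Every rooted category is a twisted coreflection, since both horizontal maps in \eqref{eq:twisted} are invertible. Identities are twisted, and so are split coreflections whose codomain is a groupoid, since then both vertical maps are invertible.
\end{example}

\begin{proposition}\label{prop:pushout}
If $f\colon A\to B$ is a twisted coreflection, then the following square is a pushout in $\Cat(\E)$.
\begin{equation}\label{eq:catpushout}
\begin{tikzcd}
A_0\arrow[r,"\iota_A"]\arrow[d] & A\arrow[d,"f"]\\
\Fib(f)\arrow[r,"\pi"'] & B
\end{tikzcd}
\end{equation}
\end{proposition}

\begin{proof}
Let $h\colon A\to C$ and $\ell\colon\Fib(f)\to C$ agree on $A_0$. A functor $j$ with $jf=h$ and $j\pi=\ell$ must equal $\ell$ on objects and fibre arrows, and must satisfy
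\[
jm(r,w,y)=\ell\varepsilon_y\circ hw\circ\ell r .
\]
These prescriptions agree on $S$, so they define a unique morphism $B_1\to C_1$. It preserves identities, and it preserves domains and codomains by cases. For composites there are four cases. That of two fibre arrows is clear. For fibre arrows $u$ and $v\colon y\to z$, Lemma~\ref{lem:fibre}(a) gives
\begin{gather*}
m(r,w,y)\circ u=m(ru,w,y),\qquad v\circ m(r,w,y)=m(r,w,z),\\
m(r',w',z)\circ m(r,w,y)=m(r,w'w,z).
\end{gather*}
The morphism $j$ preserves these composites because $h$ and $\ell$ are functors and the equations $v\varepsilon_y=\varepsilon_z$ and $r'\varepsilon_y=1$ hold in $\Fib(f)$. Finally, $jf=h$ because $fw=m(1,w,fa')$ for $w\colon a\to a'$.
\end{proof}

\subsection{Gluing}

We now build a twisted coreflection from a stable pushout of a gluing span. In \cite{ClarkeTwisted} the arrows come in two disjoint sorts. Here the two sorts overlap.

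\begin{construction}\label{con:glue}
Let $(e\dashv q,\varepsilon)\colon A_0\to X$ be a rooted category such that the gluing span of $(A,X)$ has a stable pushout $W$. Write $[u]$ and $[r,w,y]$ for the two coprojections, so that $[r,1,y]=[\varepsilon_yr]$.

Define a category $B$ with $B_0=X_0$ and $B_1=W$. The three components of $W\to\Omega(A,X)$ give the domain, a morphism $q'\colon W\to A_1$, and the codomain. The identities are the $[1_x]$. Composition is defined by cases, where $v\colon y\to z$:
\begin{align*}
[v]\circ[u]&=[vu], & [r',w',z]\circ[u]&=[r'u,w',z],\\
[v]\circ[r,w,y]&=[r,w,z], & [r',w',z]\circ[r,w,y]&=[r,w'w,z].
\end{align*}
When $w=1$, each lower formula agrees with the one above it for $u=\varepsilon_yr$, because $v\varepsilon_yr=\varepsilon_zr$ and $r'\varepsilon_yr=r$. So the two columns define morphisms $X_1\times_{X_0}W\to W$ and $T\times_{X_0}W\to W$. When $w'=1$, each right-hand formula agrees with the one to its left for $v=\varepsilon_zr'$. So these two morphisms agree on $S\times_{X_0}W$, and they define a morphism $W\times_{X_0}W\to W$.

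The domain, codomain and unit laws hold by cases. For associativity, take three composable arrows. If all come from $X_1$, use associativity in $X$. Otherwise both bracketings equal $[ru,w,z]$. Here $r$ belongs to the first arrow, in order of application, that comes from $T$, and $u$ is the composite in $X$ of the arrows before it. The arrow $w$ is the composite of all the components in $A$, and $z$ is the final codomain.

By cases, $q$ and $q'$ define a functor $q'\colon B\to A$. Define a functor $f\colon A\to B$ by $fa=ea$ and $fw=[1_{ea},w,ea']$ for $w\colon a\to a'$. The arrows $[\varepsilon_x]$ are natural, since
\[
[u]\circ[\varepsilon_x]=[\varepsilon_y]\qquad\text{and}\qquad
[r,w,y]\circ[\varepsilon_x]=[1,w,y]=[\varepsilon_y]\circ fw .
\]
Thus $(f\dashv q',[\varepsilon])$ is a split coreflection.
\end{construction}

\begin{proposition}\label{prop:glue}
The split coreflection of Construction~\ref{con:glue} is twisted, and $u\mapsto[u]$ is an isomorphism of rooted categories $X\cong\Fib(f)$.
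\end{proposition}

\begin{proof}
Pulling back the stable pushout $W$ along the inclusion of the fibre arrows presents $\Fib(f)_1$ as the pushout of $X_1\leftarrow S=S$. This gives the isomorphism. Since $[\varepsilon_y]\circ fw\circ[r]=[r,w,y]$, it identifies the square \eqref{eq:twisted} with the given stable pushout.
\end{proof}

\begin{definition}
The category $\E$ \emph{admits gluing} if, for every split coreflection $f\colon A\to B$ in $\Cat(\E)$, the gluing span of $(A,\Fib(f))$ has a stable pushout.
\end{definition}

\begin{proposition}\label{prop:joins}
If $\E$ has stable joins, then it admits gluing. If $\E$ is extensive, the converse holds.
\end{proposition}

\begin{proof}
The first claim holds because \eqref{eq:twisted} is a pullback and $X_1\to B_1$ is a regular monomorphism.

For the converse, let $U\to V$ be the equaliser of $d_1,d_2\colon V\to Z$, and let $N\to V$ be any morphism. Define a category $K$ with objects $0,1,2$, enriched in the extensive category $\E/V$, by
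\[
K(0,i)=K(i,2)=1,\qquad K(1,0)=N,\qquad K(1,1)=1+N,\qquad K(2,0)=K(2,1)=0 .
\]
Write $s\colon0\to1$ for the unique arrow, and $r_n\colon1\to0$ for the arrow indexed by $n\in N$. The endomorphisms of $1$ are the identity and the composites $sr_n$, and composition is determined by $r_ns=1$. By extensivity, $K$ is a category in $\E$ with object of objects $V+V+V$. We write $0_v,1_v,2_v$ for its objects over $v\in V$. It is rooted over $V$, with roots $0_v$.

Let $\nabla Z$ be the codiscrete category on $Z$, and put $A=\nabla Z\times V$. The product $A\to\nabla Z\times K$ is a split coreflection with fibre category $X=Z\times K$, so the gluing span of $(A,X)$ has a stable pushout. Pull this span back along
\[
V\to\Omega(A,X),\qquad v\mapsto\bigl((d_1v,1_v),\ (d_1v\to d_2v,\,v),\ (d_2v,2_v)\bigr).
\]
The middle component is an identity exactly on $U$, and $K(1,2)=1$, so $X_1$ pulls back to $U$. The object $T$ pulls back to $K(1,0)=N$, and $S$ pulls back to $U\times_VN$. Hence $U\leftarrow U\times_VN\to N$ has a stable pushout.
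\end{proof}

\begin{remark}
Extensivity cannot be omitted from the converse. Every category internal to groups is a groupoid, so the category of groups admits gluing by Example~\ref{ex:trivial}. However, the join of the two axes of $\mathbb Z\times\mathbb Z$ is the free group on two generators $a,b$. It is not stable, since the subgroup generated by $ab$ meets both factors trivially.
\end{remark}

\begin{theorem}\label{thm:pushout}
If $\E$ admits gluing, then a split coreflection is twisted if and only if \eqref{eq:catpushout} is a pushout in $\Cat(\E)$.
\end{theorem}

\begin{proof}
One direction is Proposition~\ref{prop:pushout}. For the other, apply Construction~\ref{con:glue} to $(A,\Fib(f))$. By Propositions~\ref{prop:pushout} and~\ref{prop:glue}, this gives a twisted coreflection $A\to B'$ which is a pushout of the same span as \eqref{eq:catpushout}. The resulting isomorphism $B'\cong B$ is an invertible cell by Lemma~\ref{lem:fibre}(b).
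\end{proof}

\begin{proposition}\label{prop:compose}
If $\E$ admits gluing, then a composite of twisted coreflections is twisted.
\end{proposition}

\begin{proof}
Let $f\colon A\to B$ and $f'\colon B\to B'$ be twisted, and put $X=\Fib(f)$, $X'=\Fib(f')$ and $Z=\Fib(f'f)$. The arrows of $Z$ are the $u$ with $q'u$ in $X$. So $f'$ restricts to a split coreflection $X\to Z$, whose fibre category is again $X'$. The square \eqref{eq:twisted} for this restriction is the pullback of the square for $f'$ along $Z_1\to B'_1$. The restriction is therefore twisted.

By Proposition~\ref{prop:pushout}, we have $Z=X+_{B_0}X'$ and $B'=B+_{B_0}X'$. Cancellation of pushouts gives $B'=B+_XZ$. Since $B=A+_{A_0}X$, pasting gives $B'=A+_{A_0}Z$. Now apply Theorem~\ref{thm:pushout}.
\end{proof}

When $\E$ admits gluing, twisted coreflections and their cells thus form a concrete double category $\TW(\E)$ over $\SQ(\Cat(\E))$.

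\section{The AWFS on internal categories}\label{sec:awfs}

In this section, we construct the lifting operation, verify the two axioms, and then prove that gluing is also necessary.

\subsection{The lifting operation}

The lifts exist over any base. They are characterised by a property which makes their compatibilities easy to check.

\begin{proposition}\label{prop:lift}
Let $f\colon A\to B$ be a twisted coreflection and $(g,\psi)\colon C\to D$ a delta lens. Each square $(h,k)\colon f\to g$ has a unique diagonal filler $j\colon B\to C$ which sends fibre arrows to chosen arrows.
\end{proposition}

\begin{proof}
For such a filler, $j\varepsilon_x$ is the chosen arrow over $k\varepsilon_x$ with domain $hqx$. Hence the restriction $\ell=j\pi$ must satisfy
\[
\ell x=\cod\psi(hqx,k\varepsilon_x),\qquad \ell(v\colon x\to y)=\psi(\ell x,kv).
\]
Conversely, define $\ell$ by these formulas. Since $v\varepsilon_x=\varepsilon_y$, the codomain of $\ell v$ is $\ell y$. The lens axioms show that $\ell$ is a functor, that $g\ell=k\pi$, and that $\ell$ agrees with $h$ on $A_0$. By Proposition~\ref{prop:pushout}, there is a unique $j$ with $jf=h$ and $j\pi=\ell$, and it satisfies $gj=k$.
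\end{proof}

We call $j$ the \emph{canonical lift} and denote it by $\varphi_{f,g}(h,k)$. From here to the end of Section~\ref{sec:axiomlifting}, we assume that $\E$ admits gluing.

\begin{proposition}\label{prop:operation}
The canonical lifts form a lifting operation of $\TW(\E)$ against $\LENS(\E)$.
\end{proposition}

\begin{proof}
Each compatibility equates a canonical lift with another filler of the same square. It is enough to check that this other filler sends fibre arrows to chosen arrows. For the horizontal compatibilities, this holds because cells preserve fibre arrows and chosen arrows respectively.

For a composite lens $g'g$, let $j=\varphi_{f,g}(h,\varphi_{f,g'}(gh,k))$ and let $v$ be a fibre arrow. Then $jv$ is chosen for $g$ and $gjv$ is chosen for $g'$, so $jv$ is chosen for $g'g$.

For a composite $f'f$, let $j=\varphi_{f,g}(h,kf')$ and $j'=\varphi_{f',g}(j,k)$. Let $u$ be a fibre arrow of $f'f$. Being chosen is an equation, so we may argue by cases with respect to $f'$. If $u$ is a fibre arrow of $f'$, then $j'u$ is chosen. If $u=\varepsilon'_y\circ f'w\circ r$, then $w=q'u$ is a fibre arrow of $f$. So $j'u=j'\varepsilon'_y\circ jw\circ j'r$ is a composite of chosen arrows.
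\end{proof}

\subsection{The axiom of factorisation}

Given a functor $f\colon A\to B$, apply Construction~\ref{con:glue} to $A$ and $Y_f=\Fib(i_f)$. We obtain a twisted coreflection $Lf\colon A\to Ef$ with fibre category $Y_f$. By Proposition~\ref{prop:pushout}, the functor $i_f$ and the inclusion of $Y_f$ induce an identity-on-objects functor $p\colon Ef\to f/B$, and $\dom\circ p$ is the right adjoint of $Lf$.

Put $Rf=\cod\circ p$, so that $f=Rf\circ Lf$. We make $Rf$ a delta lens by lifting $v$ at $(a,u)$ to the arrow $v\colon(a,u)\to(a,vu)$ of $Y_f$. Then $(p,1)\colon Rf\to\cod$ is a cell of delta lenses, and
\begin{equation}\label{eq:same}
\text{the chosen arrows of $Rf$ are exactly the fibre arrows of $Lf$.}
\end{equation}

\begin{proposition}\label{prop:factorisation}
The delta lens $Rf$ is free, and the twisted coreflection $Lf$ is cofree.
\end{proposition}

\begin{proof}
Let $g$ be a delta lens and $(h,k)\colon f\to g$ a square. By \eqref{eq:same}, a cell $(j,k)\colon Rf\to g$ with $j\circ Lf=h$ is the same as a filler of $(h,k\circ Rf)\colon Lf\to g$ which sends fibre arrows to chosen arrows.

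Let $f'$ be a twisted coreflection and $(h,k)\colon f'\to f$ a square. By \eqref{eq:same} and Lemma~\ref{lem:fibre}(b), a cell $(h,j)\colon f'\to Lf$ with $Rf\circ j=k$ is the same as a filler of $(Lf\circ h,k)\colon f'\to Rf$ which sends fibre arrows to chosen arrows.

In both cases there is exactly one such filler, by Proposition~\ref{prop:lift}.
\end{proof}

\subsection{The axiom of lifting}\label{sec:axiomlifting}

Both induced double functors lie over $\SQ(\Cat(\E))$ and go between concrete double categories. To show that they are invertible, it suffices to show that they are bijective on vertical morphisms and full on cells.

\begin{proposition}\label{prop:LLP}
The double functor $\TW(\E)\to\LLP(\LENS(\E))$ is invertible.
\end{proposition}

\begin{proof}
Let $f\colon A\to B$ carry a lifting operation $\lambda$ against delta lenses.

\emph{The split coreflection.} The filler $b=\lambda_{\cod}(i_f,1_B)\colon B\to f/B$ has the form $bx=(qx,\varepsilon_x)$ and $bu=(qu,u)$. Here $q$ is a functor and $\varepsilon\colon fq\Rightarrow1$ is natural, with $qf=1$ and $\varepsilon f=1$. We must show that $q\varepsilon=1$.

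For any functor $n\colon A\to M$, the functor $\langle n\dom,\cod\rangle\colon f/B\to M\times B$ is a cell of delta lenses over $B$. Horizontal compatibility gives
\begin{equation}\label{eq:projection}
\lambda_{\pr}(\langle n,f\rangle,1_B)=\langle nq,1_B\rangle .
\end{equation}
Take $M=1_A/A$, with the functor $i=i_{1_A}\colon A\to M$ and the delta lens $\cod_A\colon M\to A$. The projection lens $M\times B\to B$ is the composite of the lens $\cod_A\times1_B$ with the projection lens $A\times B\to B$. Vertical compatibility, together with \eqref{eq:projection} for $n=i$ and $n=1_A$, gives
\[
\langle iq,1_B\rangle=\lambda_{\cod_A\times1_B}(\langle i,f\rangle,\langle q,1_B\rangle).
\]
The first projections form a cell $\cod_A\times1_B\to\cod_A$, so $iq=\lambda_{\cod_A}(i,q)$. On the other hand, $(a,u)\mapsto(a,qu)$ defines a cell of delta lenses $f/B\to M$ over $q$, which carries $i_f$ to $i$. So $\lambda_{\cod_A}(i,q)$ sends $x$ to $(qx,q\varepsilon_x)$. Hence $q\varepsilon_x=1$.

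\emph{It is twisted.} Let $\beta=\lambda_{Rf}(Lf,1_B)\colon B\to Ef$. Then $\beta f=Lf$, and $p\beta=b$ by horizontal compatibility. It follows that $u$ is a fibre arrow if and only if $\beta u$ is. In particular, $(1_A,\beta)\colon f\to Lf$ is a cell. Its restriction $\Fib(f)\to Y_f$ sends $x$ to $(qx,\varepsilon_x)$, and is fully faithful by Lemma~\ref{lem:fibre}(a).

Consequently, any twist of $\beta u$, for $u\colon x\to y$, has the form $\beta r$ for a unique fibre arrow $r\colon x\to fqx$. Since $\beta$ is a split monomorphism, $\beta r$ is a twist of $\beta u$ if and only if $r$ is a twist of $u$. So the square \eqref{eq:twisted} for $f$ is the pullback of the square for $Lf$ along $\beta_1\colon B_1\to(Ef)_1$. It is therefore a stable pushout.

\emph{The lifts are canonical.} Given a delta lens $g$ and a square $(h,k)\colon f\to g$, let $(j,k)\colon Rf\to g$ be the cell with $j\circ Lf=h$. Then $\lambda_g(h,k)=j\beta$, which sends fibre arrows to chosen arrows by \eqref{eq:same}. This proves surjectivity on vertical morphisms.

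\emph{Injectivity and fullness.} For any twisted coreflection $(f\dashv q,\varepsilon)$, the functor $x\mapsto(qx,\varepsilon_x)$, $u\mapsto(qu,u)$ is the canonical lift in $(i_f,1_B)\colon f\to\cod$. So the canonical lifts determine $q$ and $\varepsilon$. Now suppose that a square $(h,k)\colon f\to f'$ between twisted coreflections commutes with canonical lifts, and let $b'=\varphi_{f',\cod}(i_{f'},1)$. Then $b'k=\varphi_{f,\cod}(i_{f'}h,k)$ sends each fibre arrow $v$ to a chosen arrow. This says that $q'kv$ is an identity, so $(h,k)$ is a cell by Lemma~\ref{lem:fibre}(b).
\end{proof}

\begin{proposition}\label{prop:RLP}
The double functor $\LENS(\E)\to\RLP(\TW(\E))$ is invertible.
\end{proposition}

\begin{proof}
Let $g\colon C\to D$ carry a lifting operation $\theta$ against twisted coreflections. Write $e\colon C_0\to Y_g$ for the rooted category of $g$, and $d\colon Y_g\to D$ for the restriction of $\cod$. Put
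\[
s=\theta_e(\iota_C,d)\colon Y_g\to C,\qquad \psi(c,u)=s\bigl(u\colon(c,1)\to(c,u)\bigr).
\]
Then $\psi(c,u)$ has domain $c$ and lies over $u$, and $\psi(c,1)=1$.

Let $f\colon A\to B$ be twisted and let $(h,k)\colon f\to g$ be a square. The rooted category $\Fib(f)$ has the cell $(\iota_A,\pi)$ to $f$, and Lemma~\ref{lem:Y} gives it a cell to $e$. Horizontal compatibility with these two cells shows that, for each fibre arrow $v\colon x\to y$,
\begin{equation}\label{eq:theta}
\theta_f(h,k)(v)=s\bigl(kv\colon(hqx,k\varepsilon_x)\to(hqy,k\varepsilon_y)\bigr).
\end{equation}

Now factorise $d$ as $Rd\circ Ld$. By vertical compatibility, the fillers $\theta_{Ld\circ e}(\iota_C,Rd)$ and $\theta_{Ld}(s,Rd)$ are equal. Evaluate them, using \eqref{eq:theta}, at the arrow
\[
v\colon((c,u),1)\to((c,u),v)
\]
of $Y_d\subseteq Ed$. At its domain and codomain, $Rd$ sends the counit of $Ld\circ e$ to $u$ and $vu$, and sends the counit of $Ld$ to $1$ and $v$. We obtain
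\begin{equation}\label{eq:s}
s\bigl(v\colon(c,u)\to(c,vu)\bigr)=\psi(s(c,u),v).
\end{equation}
Since $s$ is a functor and $s(c,u)=\cod\psi(c,u)$, this gives the composition axiom for $\psi$. So $(g,\psi)$ is a delta lens. By \eqref{eq:theta} and \eqref{eq:s}, each $\theta_f(h,k)$ sends fibre arrows to chosen arrows, and is thus the canonical lift. This proves surjectivity on vertical morphisms.

If $\theta$ consists of the canonical lifts of a given delta lens, then $s$ sends every arrow to a chosen arrow, so $\psi$ is the given lens structure. This proves injectivity. Finally, suppose that $(h,k)\colon g\to g'$ commutes with canonical lifts. Then $hs=\varphi_{e,g'}(h\iota_C,kd)$ sends every arrow to a chosen arrow. Hence each $h\psi(c,u)$ is chosen, and $(h,k)$ is a cell.
\end{proof}

\subsection{The main theorem and its consequences}

\begin{theorem}\label{thm:main}
For a category $\E$ with finite limits, the following are equivalent.
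\begin{enumerate}[(i)]
\item Twisted coreflections are closed under composition, and the canonical lifts make $(\TW(\E),\LENS(\E))$ an algebraic weak factorisation system on $\Cat(\E)$.
\item Every functor $f$ in $\Cat(\E)$ has a factorisation $Rf\circ Lf$ in which $Lf$ is a cofree twisted coreflection.
\item $\E$ admits gluing.
\end{enumerate}
These conditions follow from the next one, and are equivalent to it if $\E$ is extensive.
\begin{enumerate}[(i),start=4]
\item $\E$ has stable joins.
\end{enumerate}
If $\E$ is extensive and the conditions hold, then the \textsc{awfs} is cofibrantly generated by a small double category if and only if $\E$ has a small dense subcategory.
\end{theorem}

\begin{proof}
Condition (iii) implies (i) by Propositions~\ref{prop:compose}, \ref{prop:operation}, \ref{prop:factorisation}, \ref{prop:LLP} and~\ref{prop:RLP}. Condition (i) implies (ii) by the axiom of factorisation. The claims about (iv) are Proposition~\ref{prop:joins}, and the last claim is Theorem~\ref{thm:generation}.

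It remains to deduce (iii) from (ii). Let $f\colon A\to B$ be a functor. Every rooted category $e\colon A_0\to Z$ is twisted, by Example~\ref{ex:trivial}. By Lemma~\ref{lem:fibre}(b), cofreeness of $Lf$, and Lemma~\ref{lem:Y} in turn, there are bijections, natural in $Z$, between:
\begin{itemize}
\item cells $(1_{A_0},-)$ from $e$ to $A_0\to\Fib(Lf)$;
\item cells $(\iota_A,-)\colon e\to Lf$;
\item squares $(\iota_A,-)\colon e\to f$;
\item cells $(1_{A_0},-)$ from $e$ to $A_0\to Y_f$.
\end{itemize}
By the Yoneda lemma, $\Fib(Lf)\cong Y_f$ as rooted categories over $A_0$. Since $Lf$ is twisted, the gluing span of $(A,Y_f)$ has a stable pushout.

Now suppose that $f$ is a split coreflection, and put $X=\Fib(f)$. The cell $X\to Y_f$ given by $x\mapsto(qx,\varepsilon_x)$ is fully faithful, by Lemma~\ref{lem:fibre}(a). So the gluing span of $(A,X)$ is the pullback of that of $(A,Y_f)$ along $\Omega(A,X)\to\Omega(A,Y_f)$. It therefore has a stable pushout.
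\end{proof}

Condition (ii) does not mention delta lenses. So if $\E$ does not admit gluing, the twisted coreflections and their cells are not the left class of any \textsc{awfs}. By Example~\ref{ex:nojoins}, this is the case for $\Pos$, $\Top$ and $\Cat$.

\begin{corollary}
Let $\E$ be a topos, a pretopos, a quasitopos, or any finitely complete category with stable pushouts along regular monomorphisms. Then twisted coreflections and delta lenses form an \textsc{awfs} on $\Cat(\E)$. Every rooted category $A_0\to X$ has a pushout along $\iota_A$, and these pushouts are, up to isomorphism, exactly the twisted coreflections with domain $A$.
\end{corollary}

\begin{proof}
The first claim follows from Example~\ref{ex:joins} and Theorem~\ref{thm:main}. Since $S\to T$ in \eqref{eq:span} is a regular monomorphism, every gluing span has a stable pushout. The second claim now follows from Propositions~\ref{prop:pushout} and~\ref{prop:glue}.
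\end{proof}

\begin{example}
Over a Grothendieck topos, the \textsc{awfs} is cofibrantly generated by a small double category. Over the pretopos of compact Hausdorff spaces it is not, because of the classical fact that this category has no small dense subcategory.

We recall the argument. Let $\G$ be a small full subcategory containing a non-empty space, and let the infinite cardinal $\kappa$ bound the cardinalities of its objects. The indicator function of the top point of the ordinal space $[0,\kappa^+]$ is not continuous. Its composite with every map from an object of $\G$ is continuous, since subsets of $\kappa^+$ of cardinality at most $\kappa$ are bounded. So $\G$ is not dense.
\end{example}

\section{A left map which is not a pushout}\label{sec:counter}

When $\E$ does not admit gluing, one could try to use the split coreflections for which \eqref{eq:catpushout} is a pushout as the left class. In this section, we show that this fails for ordered and for topological categories.

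Let $B$ be the category with objects $a$, $b$ and $\bot$, generated by
\[
\begin{tikzcd}
b\arrow[r,shift right=1,"r"'] & a\arrow[l,shift right=1,"e"']\arrow[r,"t_a"] & \bot
\end{tikzcd}
\qquad\text{subject to } re=1_a .
\]
The object $\bot$ is terminal. Write $t_x\colon x\to\bot$ for the unique arrow, so that $t_b=t_ar$ and $t_\bot=1_\bot$. Order the objects by $\bot\le a$ and $\bot\le b$. Order the arrows by
\[
u\le u'\quad\Longleftrightarrow\quad u=u',\ \text{ or }\ u=t_x\text{ with }x\le\dom u' .
\]
The domain, codomain and identity maps are monotone. For composition, consider composable pairs $(v,u)\le(v',u')$. If $\cod v=\bot$, then $vu=t_{\dom u}\le v'u'$. Otherwise neither $u$ nor $v$ has codomain $\bot$, so $(v,u)=(v',u')$. Thus $B$ is a category in finite posets, and hence also in $\Top$. Let $f\colon A\to B$ be the inclusion of the full subcategory on $a$ and $\bot$, with the induced orders.

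\begin{theorem}\label{thm:counter}
Let $\E$ be $\Pos$ or $\Top$. The functor $f$ underlies a vertical morphism of $\LLP(\LENS(\E))$. It is not the pushout along $\iota_A$ of any rooted category $A_0\to X$, nor indeed of any split monomorphism.
\end{theorem}

\begin{proof}
On underlying sets, $f$ is a twisted coreflection with $qb=a$ and $\varepsilon_b=e$. The only arrows which are not fibre arrows are $t_a$ and $t_b$, and their unique twists are $r_a=1_a$ and $r_b=r$.

Let $(g,\psi)\colon C\to D$ be a delta lens in $\E$ and $(h,k)\colon f\to g$ a square. Let $j$ be the canonical lift on underlying sets. These lifts satisfy the compatibilities, by Proposition~\ref{prop:operation} for $\Set$, so we need only show that $j$ is a functor in $\E$. In $\Top$, a function on a finite space is continuous if and only if it is monotone for the specialisation preorders, and these preorders are computed componentwise on pullbacks. In both cases, then, it suffices to show that $j$ is monotone. We may use that $h$, $k$, $\psi$ and the structure maps of $C$ are monotone.

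On objects, $j\bot=h\bot\le ha=ja$. Since $1_\bot\le e$, we also have
\[
j\bot=\cod\psi(h\bot,k1_\bot)\le\cod\psi(ha,ke)=jb .
\]
For a fibre arrow $u$ with domain $x$ we have $ju=\psi(jx,ku)$, and so $j1_\bot\le ju$. The remaining inequalities are $1_\bot\le t_x$ and $t_x\le u$, where $x\in\{a,b\}$ and $u$ is a fibre arrow with domain $x$. For the first,
\[
j1_\bot=h1_\bot\circ j1_\bot\le ht_a\circ jr_x=jt_x .
\]
For the second, the inequalities $1_\bot\le t_a\le1_a$ give
\[
ht_a=\psi(h\bot,k1_\bot)\circ ht_a\le\psi(ha,kt_a)\circ h1_a=\psi(ha,kt_a).
\]
It follows that
\[
jt_x=ht_a\circ jr_x\le\psi(ha,kt_a)\circ\psi(jx,kr_x)=\psi(jx,kt_x)\le\psi(jx,ku)=ju .
\]
This proves the first claim.

For the second claim, let $B'$ be $B$ with the single inequality $t_b\le1_b$ deleted. No arrow lies strictly between $t_b$ and $1_b$, so the result is still a partial order. Composition is still monotone. Indeed, if $(v,u)\le(v',u')$ in $B'$ and $v'u'=1_b$, then $v'=u'=1_b$. Hence $u,v\in\{1_b,1_\bot\}$, and $vu\ne t_b$. So $B'$ is a category in $\E$, and the bijective functor $B'\to B$ is not invertible.

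Suppose that $f$ is the pushout along $\iota_A$ of a functor $A_0\to X$ with a retraction $\rho$, and let $\pi'\colon X\to B$ be the other coprojection. There is then a functor $q'\colon B\to A$ with $q'f=1_A$ and $q'\pi'=\iota_A\rho$. Since $A$ contains the arrow $q'r\colon q'b\to a$, we have $q'b=a$. So $q't_b$ is not an identity, and $t_b$ is not in the image of $\pi'$. Nor is it in the image of $f$. Hence both $\pi'$ and $f$ factor through $B'$. The pushout then provides a section of the bijection $B'\to B$, making it invertible. This is a contradiction.
\end{proof}

\begin{remark}
The failure is not caused by the absence of an \textsc{awfs}. Bourke and Garner \cite[Section~6]{BG} prove that every small double category over $\SQ(\C)$, with $\C$ locally presentable, cofibrantly generates an \textsc{awfs}. The category $\Cat(\Pos)$ is locally presentable, and finite posets are dense in $\Pos$. By Theorem~\ref{thm:generation}, the delta lenses are therefore the right class of an \textsc{awfs} on $\Cat(\Pos)$. The functor $f$ is one of its left maps.
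\end{remark}

\section{Directions for future work}\label{sec:future}

\subsection*{Left maps without stable joins}

Theorem~\ref{thm:counter} shows that the left maps over $\Pos$ and $\Top$ are not exhausted by pushouts, but it does not classify them. Is there an elementary description of $\LLP(\LENS(\E))$ for these bases?

\subsection*{Pushouts of categories}

Theorem~\ref{thm:main} settles when the left class is described by Definition~\ref{def:twisted}. The requirement that \eqref{eq:catpushout} be a pushout is formally weaker. It describes the left class whenever $\E$ admits gluing, and fails to do so for $\Pos$ and $\Top$. We do not know whether it describes the left class over some extensive base without stable joins.

\begin{thebibliography}{99}

\bibitem{Bourke} J.~Bourke, An orthogonal approach to algebraic weak factorisation systems, \emph{J. Pure Appl. Algebra} 227 (2023). arXiv:2204.09584.

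\bibitem{BG} J.~Bourke and R.~Garner, Algebraic weak factorisation systems I: accessible AWFS, \emph{J. Pure Appl. Algebra} 220 (2016), 108--147.

\bibitem{CLW} A.~Carboni, S.~Lack and R.~F.~C.~Walters, Introduction to extensive and distributive categories, \emph{J. Pure Appl. Algebra} 84 (1993), 145--158.

\bibitem{ClarkeInternal} B.~Clarke, Internal lenses as functors and cofunctors, \emph{Electron. Proc. Theor. Comput. Sci.} 323 (2020). arXiv:2009.06835.

\bibitem{ClarkeSplit} B.~Clarke, Internal split opfibrations and cofunctors, \emph{Theory Appl. Categ.} 35 (2020), 1608--1633.

\bibitem{ClarkeAWFS} B.~Clarke, The algebraic weak factorisation system for delta lenses, \emph{Electron. Proc. Theor. Comput. Sci.} 397 (2023), 54--69.

\bibitem{ClarkeTwisted} B.~Clarke, Lifting twisted coreflections against delta lenses, \emph{Theory Appl. Categ.} 41 (2024), 838--877. arXiv:2401.17250.

\bibitem{DXC} Z.~Diskin, Y.~Xiong and K.~Czarnecki, From state- to delta-based bidirectional model transformations: the asymmetric case, \emph{J. Object Technol.} 10 (2011).

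\bibitem{Garner} R.~Garner, Understanding the small object argument, \emph{Appl. Categ. Structures} 17 (2009), 247--285.

\bibitem{GL} R.~Garner and S.~Lack, On the axioms for adhesive and quasiadhesive categories, \emph{Theory Appl. Categ.} 27 (2012), 27--46.

\bibitem{GT} M.~Grandis and W.~Tholen, Natural weak factorization systems, \emph{Arch. Math. (Brno)} 42 (2006), 397--408.

\bibitem{Rijke} E.~Rijke, The join construction, preprint (2017). arXiv:1701.07538.

\bibitem{RSS} E.~Rijke, M.~Shulman and B.~Spitters, Modalities in homotopy type theory, \emph{Log. Methods Comput. Sci.} 16 (2020). arXiv:1706.07526.

\bibitem{Street} R.~Street, Fibrations and Yoneda's lemma in a 2-category, in \emph{Category Seminar}, Lecture Notes in Math. 420, Springer (1974), 104--133.

\end{thebibliography}

\end{document}
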